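\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[title]{appendix}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf\Large Hitting points along arcs for stochastic heat equations in spatial dimension $k\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a system of $d$ non-linear stochastic heat equations on $\R^k$, driven by a noise that is white in time and has a Riesz covariance of exponent $\beta$ in space. We show that there is an absolute constant $c>0$ such that, if $k\geq3$ and $d(2-\beta)\leq c$, then at each fixed time, almost surely, every level set of $u$ contains a Jordan arc. The number $d$ of equations may be arbitrarily large compared with $k$, so these arcs are not forced by topology. A given level set is totally disconnected when $d(2-\beta)>2(k-1)$. As $\beta\uparrow2$, the change from one behavior to the other thus occurs for $d$ of the same order as the critical dimension for hitting points. We also obtain arcs in the level sets of fractional Brownian motion with three or more parameters.
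\end{abstract}

\noindent{\it Abbreviated title: Hitting points along arcs}

\section{Introduction and main results}

Let $u=(u_1,\dots,u_d)$ be the solution of the system
\begin{equation}\label{spde}
\frac{\partial}{\partial t}u_i(t,x)=\frac12\Delta_xu_i(t,x)+\sum_{j=1}^d\sigma_{ij}(u(t,x))\dot F^j(t,x)+b_i(u(t,x)),\qquad 1\leq i\leq d,
\end{equation}
on $]0,\infty[\times\R^k$, started from $u(0,\cdot)=0$. The $\dot F^j$ are independent centered Gaussian noises with covariance $\delta(t-s)|x-y|^{-\beta}$, where $0<\beta<2\wedge k$. We write
\[
H=\frac{2-\beta}{2}
\]
for the spatial H\"older exponent of $u$, and we work under the usual hypotheses:
\begin{itemize}
\item[\bf P1] $\sigma$ and $b$ are smooth, their derivatives of each positive order are bounded, and $\sigma$ is bounded.
\item[\bf P2] $\sigma(z)$ is invertible for every $z\in\R^d$, and its inverse is bounded uniformly in $z$.
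\end{itemize}
Our subject is the level sets
\[
L_t(z)=\{x\in\R^k:u(t,x)=z\},\qquad t>0,\ z\in\R^d.
\]

Potential theory tells us whether a level is attained. Dalang, Khoshnevisan and Nualart \cite{DKN13} proved that $u$ hits points if $d<(k+2)/H$ and does not if $d>(k+2)/H$. Dalang and Pu \cite{DP18} then obtained the optimal lower bound on hitting probabilities, in terms of the capacity of order $d-(k+2)/H$. Later work on related fields has concerned sharp upper bounds \cite{DNP25} and the critical dimension \cite{DMX17,HLX26}.

These results leave open how a level is attained: only on a totally disconnected set, or along a curve? The topology of level sets of rough random fields was taken up by Kendall \cite{Ken80}. Dalang and Mountford showed that an arc in a level set of the Brownian sheet must be nowhere differentiable \cite{DM96}, and constructed Jordan curves in the level sets of additive Brownian motion \cite{DM01}. All of these fields are real-valued, so that a level set separates the parameter space and has non-trivial components for that reason alone. No reason of this kind is available when $d\geq k$. A generic smooth map from $\R^k$ to $\R^d$ then has discrete level sets, and a Baire-generic continuous map has totally disconnected ones. We know of no earlier result which produces a non-trivial connected subset of a level set in this regime.

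The aim of this paper is to show that, in three or more spatial dimensions, roughness alone creates such sets. An \emph{arc} is a homeomorphic image of $[0,1]$. A constant is \emph{absolute} if it depends on none of the parameters.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0\in\,]0,\frac12[$ with the following property. Assume {\bf P1} and {\bf P2}, let $k\geq3$, and fix $t>0$.
\begin{itemize}
\item[(a)] Suppose that $dH\leq c_0$. Then, for every $z\in\R^d$ and every rectangle $J\subset\R^k$ with non-empty interior,
\[
\Pp\{L_t(z)\cap J\text{ contains an arc}\}>0.
\]
Moreover, almost surely, $L_t(z)$ contains an arc for all $z\in\R^d$ simultaneously.
\item[(b)] Suppose that $dH>k-1$. Then, for every $z\in\R^d$, the set $L_t(z)$ is almost surely totally disconnected.
\end{itemize}
\end{theorem}

For instance, if $k=3$, $d=100$ and $\beta$ is close enough to $2$, then the hundred sets $\{u_i(t,\cdot)=z_i\}$ in $\R^3$ have a curve in common. Part (b) is a routine dimension bound. We include it because it shows that, for fixed $k$, the order $1/H$ of the range of $d$ in (a) cannot be improved. This is also the order of the critical dimension $(k+2)/H$. We do not identify an exact threshold, and we do not treat $k\leq2$.

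Part (a) rests on a stability property of fractional Brownian motion. Let $Z$ be the centered Gaussian field from $\R^3$ to $\R^d$ with independent components, $Z(0)=0$ and $\E[(Z_i(x)-Z_i(x'))^2]=|x-x'|^{2H}$. Write $B(x,r)$ for the closed ball, and set $D=B(0,1000)\subset\R^3$. For $f,g\in C(D;\R^d)$, we call $f$ an \emph{$\varepsilon$-perturbation} of $g$ if $|f(0)|\leq\varepsilon$ and, for all $x,x'\in D$,
\begin{equation}\label{pert}
|f(x')-f(x)-g(x')+g(x)|\leq\varepsilon\,|x'-x|^{H/2}\big(|f(x)|+|x'-x|^{H/2}\big).
\end{equation}

\begin{theorem}\label{thm:stable}
There is an absolute constant $c_0\in\,]0,\frac12[$ such that, if $dH\leq c_0$, then there are $\varepsilon>0$ and a compact set $\mathcal K\subset C(D;\R^d)$ with $\Pp\{Z\in\mathcal K\}\geq1/2$ and the following property: every $\varepsilon$-perturbation of an element of $\mathcal K$ vanishes on an arc.
\end{theorem}

The stationary sequence $2^{-mH}Z(2^m\cdot)$ is mixing, so it visits $\mathcal K$ infinitely often. Subtracting $2^{-mH}z$ gives an $\varepsilon$-perturbation when $m$ is large. Hence, \emph{if $dH\leq c_0$, then almost surely every level set of $Z$ contains an arc}. By restriction, the same is true with any number $N\geq3$ of parameters.

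Here is the reason for Theorem \ref{thm:stable}. Let $V$ be the part of $Z$ that comes from scales larger than $r$, divided by $r^H$. As $r$ decreases, $V$ performs a random walk in $\R^d$ whose outward drift is of order $H|V|+d/|V|$, and we need it to stay bounded at every point of a curve. When $dH$ is small, so is this drift on a sphere of radius of order $1/H$. It therefore suffices to choose the curve so that the increments of $V$ have a fixed inward bias. This is a question about a scalar log-correlated field, which we now define.

Fix a smooth radial function $\psi\geq0$ on $\R^3$, supported in $B(0,1/2)$, with $\int\psi^2=1$. Let $W$ be a white noise on $\R^3\times\,]0,\infty[$ with intensity $s^{-4}dy\,ds$. For integers $0\leq a\leq b$, set
\begin{equation}\label{layers}
h_{a,b}(x)=\int_{2^{-b}<s\leq2^{-a}}\psi\Big(\frac{x-y}{s}\Big)\,W(dy,ds).
\end{equation}
Given $\gamma>0$ and $n$, we call a point $x\in2^{-n}\Z^3$ an \emph{$\alpha$-hub} if $h_{0,j}(x)\geq\gamma j-\alpha n$ for all $0\leq j\leq n$.

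\begin{theorem}\label{thm:hubs}
There are absolute constants $\gamma>0$ and $\theta\in\,]0,1[$ such that, for all large $n$, the following hold with probability at least $1-2^{-20n}$:
\begin{itemize}
\item[(i)] the ball $B(0,1)$ contains a $(\theta/2)$-hub;
\item[(ii)] any two $\theta$-hubs in $B(0,3)$ are joined by a path in $B(0,70)$ along which $h_{0,n}>\theta n$.
\end{itemize}
\end{theorem}

The closest earlier result is that of Ding, Gwynne and Zhuang \cite{DGZ24}, who proved that the thick points of a log-correlated field contain a path when the dimension is sufficiently large. In the plane, the thick points are totally disconnected \cite{APP23}. The principle that a third dimension turns a critical planar model into a supercritical one is familiar from Bernoulli percolation \cite{AG91,CR85} and from smooth Gaussian fields \cite{DRRV23}. Here the gain must be obtained at every scale, with no loss from one scale to the next. We do this by bending a plane around a sparse set of low values of the noise, in the spirit of the sheets of fractal percolation \cite{CCGS91}. The bent plane has no symmetries. In place of Russo--Seymour--Welsh theory we prove a crossing estimate, Lemma \ref{lem:planar}, which uses no symmetry of the surface.

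Theorem \ref{thm:main} is deduced from Theorem \ref{thm:stable} in Section \ref{sec:main}. Theorem \ref{thm:stable} is deduced from Theorem \ref{thm:hubs} in Section \ref{sec:stable}, and Theorem \ref{thm:hubs} is proved in Section \ref{sec:hubs}.

It remains to specify the solution and the facts about it that we use. With $S(t,x)=(2\pi t)^{-k/2}e^{-|x|^2/2t}$, the field $u$ is the continuous adapted solution, in the sense of \cite{Dal99,Wal86}, of
\[
u(t,x)=\int_0^t\!\!\int_{\R^k}S(t-s,x-y)\big[\sigma(u(s,y))\,F(ds,dy)+b(u(s,y))\,dy\,ds\big].
\]
Its moments are bounded on bounded time intervals. By \cite[Theorem 1.1]{DP18}, for $s,t\leq T$ and $p\geq2$,
\begin{equation}\label{holder}
\|u(t,x)-u(s,y)\|_p\leq C_{p,T}\big(|t-s|^{H/2}+|x-y|^H\big),
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For $t>0$, the law of $u(t,x)$ does not depend on $x$, and it has a bounded, smooth and strictly positive density (\cite[Theorems 1.6(a) and 1.8]{DKN13}; positivity is due to E.~Nualart \cite{Nua13}). When we say that a property holds with a certain probability, we mean that it holds on an event of that probability.

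\section{Elements of Gaussian analysis and plane topology}

The fields $h_{a,b}$ are smooth and stationary, with variance $(b-a)\log2$. They are \emph{local}: the restriction of $h_{a,b}$ to $B(x,r)$ depends only on the noise in $B(x,r+2^{-a-1})\times\,]2^{-b},2^{-a}]$. They are also \emph{scale invariant}: the family $(h_{j+a,j+b}(2^{-j}\cdot))_{a,b}$ has the same law as $(h_{a,b})_{a,b}$.

Consider a continuous centered Gaussian field on a compact set, with variances at most $s^2$. If $T$ is a functional of this field which is $1$-Lipschitz for the supremum norm, and $\mu$ is a median of $T$, then Borell's inequality \cite{Bor75} gives, for $\lambda>0$,
\begin{equation}\label{borell}
\Pp\{T\geq\mu+\lambda\}\leq e^{-\lambda^2/2s^2},\qquad\Pp\{T\leq\mu-\lambda\}\leq e^{-\lambda^2/2s^2}.
\end{equation}
This applies to the supremum, over any fixed family of sets, of the minimum of the field on the set.

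\begin{lemma}\label{lem:sup}
There is an absolute constant $K\geq1$ such that, for every $n\geq1$, with probability at least $1-2^{-40n}$, for all $0\leq a<b\leq n$ and $x\in D$,
\[
|h_{a,b}(x)|\leq K\sqrt{n(b-a)},\qquad|\nabla h_{a,b}(x)|\leq K\sqrt n\,2^b.
\]
The same is true if a deterministic weight $w(s)$ with $|w|\leq1$ is inserted in \eqref{layers}.
\end{lemma}

\begin{proof}
The derivatives of $h_{a,b}$ of order $m\geq1$ have variance at most $C_m4^{mb}$. By Sobolev's inequality, the suprema of $|h_{a,b}|/\sqrt{b-a}$ and of $2^{-b}|\nabla h_{a,b}|$ over a cube of side $2^{-b}$ have bounded means. Apply \eqref{borell}, and sum over the at most $Cn^22^{3n}$ choices of $a$, $b$ and the cube.
\end{proof}

We need two classical facts from topology; see \cite[\S50 and \S57]{Kur68}. First, any two distinct points in the range of a path are joined by an arc inside this range. Second, if a closed subset of a square separates two points of the square, then so does one of its connected components.

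\section{Proof of Theorem \ref{thm:main} (assuming Theorem \ref{thm:stable})}\label{sec:main}

In this section, constants may depend on $k,d,\beta,\sigma,b,t$ and $z$. Let $v$ be the solution of \eqref{spde} with $\sigma\equiv\mathrm{Id}$ and $b\equiv0$, driven by the same noise. For $0<\tau<t$, write $v(t,\cdot)=v^{(1)}+v^{(2)}$, where $v^{(1)}$ is the contribution of the time interval $[t-\tau,t]$, and set
\[
\zeta=v^{(1)}(0),\qquad U=\int_{\R^k}S(\tau,y)u(t-\tau,y)\,dy+\sigma(u(t-\tau,0))\,\zeta.
\]
The next lemma is a local linearization of the kind found in \cite{FKM15}. Its proof is in the appendix.

\begin{lemma}\label{lem:lin}
Let $H<1/2$. Then $\|u(t,0)-U\|_p\leq C_p\tau^H$ for all $p\geq2$. Moreover, there is a random variable $\Xi$, with finite moments of all orders, such that for all $x,x'\in B(0,1)\subset\R^k$,
\begin{align*}
|v(t,x')-v(t,x)|&\leq\Xi\,|x'-x|^{H/2},\\
\big|u(t,x')-u(t,x)-\sigma(u(t,x))\big(v(t,x')-v(t,x)\big)\big|&\leq\Xi\,|x'-x|^{9H/8}.
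\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By stationarity, we may assume that $0$ is interior to $J$. We identify $\R^3$ with a subspace of $\R^k$. Let $\tau$ be small and put $r=\tau^{3/4}$. An event depending on $\tau$ is \emph{negligible} if its probability is $O(\tau^p)$ for every $p$.

\emph{Step 1: a fractional Brownian motion independent of $U$.} The components of $v^{(1)}$ have spectral density $c|\xi|^{-k-2H}(1-e^{-\tau|\xi|^2})$. On an enlarged probability space, let $v^{(3)}$ be an independent Gaussian field with stationary increments and $v^{(3)}(0)=0$, whose components are independent and have spectral density $c|\xi|^{-k-2H}e^{-\tau|\xi|^2}$. Let $\zeta'$ be a further independent copy of $\zeta$, and set
\[
\phi(x)=\frac{\E[v^{(1)}_1(x)\zeta_1]}{\E[\zeta_1^2]},\qquad v^*=v^{(1)}+(\zeta'-\zeta)\phi.
\]
The field $v^{(1)}-\zeta\phi$ is independent of $\zeta$. Hence $v^*$ has the law of $v^{(1)}$, and it is independent of the pair formed by $\zeta$ and the noise before time $t-\tau$. Adding spectral densities, we see that for a suitable constant $a>0$,
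\[
Z^*(x)=\frac{v^*(rx)-v^*(0)+v^{(3)}(rx)}{ar^H},\qquad x\in\R^3,
\]
has the law of $Z$ and is independent of $U$.

The spectral density of $v^{(2)}$ is at most that of $v^{(3)}$. By scaling, the suprema of $|\nabla v^{(2)}|$ and $|\nabla v^{(3)}|$ over $B(0,\sqrt\tau)$ have $L^p$-norms at most $C_p\tau^{(H-1)/2}$. Also, $\E[\zeta_1^2]=c'\tau^H$ and, since $2H<1$,
\[
|\phi(x')-\phi(x)|\leq C\tau^{-H}\int_{\R^k}\big(1\wedge|\xi||x'-x|\big)|\xi|^{-k-2H}d\xi\leq C\tau^{-H}|x'-x|^{2H}.
\]
We have $r^{1-H}\tau^{(H-1)/2}=\tau^{(1-H)/4}$ and $r^H\tau^{-H/2}=\tau^{H/4}$. Therefore, outside a negligible event,
\begin{equation}\label{Zstar}
\Big|Z^*(x')-Z^*(x)-\frac{v(t,rx')-v(t,rx)}{ar^H}\Big|\leq\tau^{H/8}|x'-x|^H,\qquad x,x'\in D.
\end{equation}

\emph{Step 2: a given level.} Take $\varepsilon$ and $\mathcal K$ from Theorem \ref{thm:stable}, and fix a small $\eta>0$. By Lemma \ref{lem:lin}, outside a negligible event,
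\begin{equation}\label{small}
\Xi\leq r^{-H/16},\qquad|u(t,0)-U|\leq\eta r^H.
\end{equation}
The density of $u(t,0)$ is continuous and positive, so $\Pp\{|U-z|\leq2\eta r^H\}\geq c\,r^{Hd}$ for small $\tau$. By independence,
\[
\Pp\{Z^*\in\mathcal K,\ |U-z|\leq2\eta r^H\}\geq c\,r^{Hd}/2.
\]
This event is not negligible. For small $\tau$, it therefore has positive probability even after we impose \eqref{Zstar} and \eqref{small}. On the resulting event, take any $z'\in B(z,\eta r^H)$ and put
\[
f(x)=(ar^H)^{-1}\sigma(z')^{-1}\big(u(t,rx)-z'\big),\qquad x\in D.
\]
Then $|f(0)|\leq C\eta\leq\varepsilon$ if $\eta$ is small. Since $|\sigma(u(t,rx))-\sigma(z')|\leq Cr^H|f(x)|$, Lemma \ref{lem:lin} gives
\[
\Big|f(x')-f(x)-\frac{v(t,rx')-v(t,rx)}{ar^H}\Big|\leq C\,\Xi\,\Big(r^{H/2}|f(x)|\,|x'-x|^{H/2}+r^{H/8}|x'-x|^H\Big).
\]
Together with \eqref{Zstar} and \eqref{small}, this shows that $f$ is an $\varepsilon$-perturbation of $Z^*$ when $\tau$ is small. Also, $rD\subset J$. Thus, with positive probability, $L_t(z')\cap J$ contains an arc for all $z'\in B(z,\eta r^H)$.

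\emph{Step 3: all levels.} By Lusin's theorem, there is a compact set $\mathcal K_z\subset C(\R^k;\R^d)$ with $\Pp\{u(t,\cdot)\in\mathcal K_z\}>0$, each element of which takes every value in $B(z,\eta r^H)$ on an arc. Spatial translations act on the noise in a mixing way, because the noise is Gaussian with an absolutely continuous spectral measure. Picard iteration shows that $u(t,\cdot)$ is a translation-equivariant function of the noise. Hence, almost surely, some translate of $u(t,\cdot)$ belongs to $\mathcal K_z$. Countably many of the balls $B(z,\eta r^H)$ cover $\R^d$, and (a) follows.

(b) Choose $H'<H$ with $dH'>k-1$, and fix a bounded cube. By \eqref{holder}, almost surely for all large $m$, each dyadic subcube of side $2^{-m}$ that meets $L_t(z)$ has a center $x$ with $|u(t,x)-z|\leq2^{-mH'}$. The density is bounded, so the expected number of such centers is $O(2^{m(k-dH')})=o(2^m)$. By Fatou's lemma, $L_t(z)$ almost surely has zero one-dimensional Hausdorff measure. It is therefore totally disconnected.
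\end{proof}

\section{Proof of Theorem \ref{thm:stable} (assuming Theorem \ref{thm:hubs})}\label{sec:stable}

In this section, $W$ is a vector of $d$ independent white noises, so that $h_{a,b}$ is $\R^d$-valued. The constants denoted by $C$ are absolute.

\emph{Step 1: notation.} Put $\varepsilon_1=\theta/(100K)$, and let $\mathcal N$ be an $\varepsilon_1$-net of the unit sphere of $\R^d$ with at most $(3/\varepsilon_1)^d$ elements. Let
\[
n=C_1d,\qquad\varrho_i=2^{-ni},\qquad R=\frac{\theta}{2H}.
\]
We first choose the absolute integer $C_1$ so large that $\mathcal N$ has at most $2^n$ elements and $n$ exceeds each absolute threshold met below. We then choose $c_0$ so small that $nH\leq C_1c_0$ is smaller than each absolute threshold met below. In particular, $R/n$ is as large as we wish.

By scaling and isotropy, the field
\[
\int s^H\Big[\psi\Big(\frac{x-y}{s}\Big)-\psi\Big(\frac{-y}{s}\Big)\Big]W(dy,ds)
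\]
is a constant multiple of a fractional Brownian motion. Such a factor only changes $\varepsilon$, so we denote this field by $Z$. Let $Z_-$ be the part of the integral with $s>1$. For $i\geq0$, set
\[
Y_i(x)=\int_{\varrho_{i+1}<s\leq\varrho_i}s^H\psi\Big(\frac{x-y}{s}\Big)W(dy,ds),\qquad Z_i=\sum_{l\geq i}Y_l.
\]
Then $Z$ has the same increments as $Z_-+Y_0+\dots+Y_{i-1}+Z_i$.

\emph{Step 2: good sites and doomed sites.} A \emph{site of level $i$} is a point of $\varrho_i\Z^3$. The site $0$ of level $0$ is \emph{good} if the conclusions of Theorem \ref{thm:hubs} hold for the scalar noise $e\cdot W$ for every $e\in\mathcal N$, and if, on $D$,
\begin{equation}\label{good}
\max_{j\leq n}|h_{0,j}|\leq2Kn,\qquad|\nabla Y_0|\leq2K\sqrt n\,2^n,\qquad|Y_0-h_{0,n}|\leq2KHn^2.
\end{equation}
Here $|\nabla Y_0|$ is an operator norm. Apply Lemma \ref{lem:sup} to each $e\cdot W$, with the weights $1$, $s^H$ and $(1-s^H)/(nH)$. Together with Theorem \ref{thm:hubs}, this shows that the site is good with probability at least $1-2^{-15n}$. A general site $c$ of level $i$ is \emph{good} if the same holds after the change of variables $(y,s)\mapsto((y-c)/\varrho_i,s/\varrho_i)$. Under this change, $\varrho_i^{-H}Y_i$ becomes $Y_0$.

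We look ahead as in \cite{CCD88}. A site is \emph{$0$-doomed} if it is not good. A site $c$ of level $i$ is \emph{$(m+1)$-doomed} if it is not good, or if $B(c,1000\varrho_i)$ contains two $m$-doomed sites of level $i+1$ that are more than $3000\varrho_{i+1}$ apart. It is \emph{doomed} if it is $m$-doomed for some $m$. These events increase with $m$. By induction, they depend only on the noise with $|y-c|\leq1002\varrho_i$, so the two sites of level $i+1$ in the definition behave independently. The probability $p_m$ of being $m$-doomed thus satisfies
\[
p_{m+1}\leq2^{-15n}+C2^{6n}p_m^2.
\]
Hence a site is doomed with probability at most $2^{1-15n}$.

\emph{Step 3: the favorable event.} Each of the following has probability at least $9/10$:
\begin{itemize}
\item no site of level $0$ in $D$ is doomed;
\item $|\nabla Z_-|\leq C\sqrt n$ on $D$;
\item $|Z_0(0)|\leq R/2$;
\item $|Z_i|\leq A\varrho_i^{H/2}$ on $D$ for all $i\geq0$, where $A=A(d,H)$.
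\end{itemize}
The second holds because $\E\sup_D|\nabla Z_-|\leq C\sqrt d$. The third follows from Chebyshev's inequality, since $\E|Z_0(0)|^2=d/(2H)=2dHR^2/\theta^2$. For the fourth, the argument of Lemma \ref{lem:sup} gives $\E\sup_D|Y_i|\leq C(d)\sqrt{i+1}\,\varrho_i^H$.

We work on the intersection of these four events. We will show that every $\varepsilon$-perturbation $f$ of $Z$ vanishes on an arc, where $\varepsilon>0$ depends only on $d$ and $H$. The intersection has probability at least $3/5$, so Lusin's theorem will then provide $\mathcal K$.

Set $V_i=f-Z_i$, so that $V_{i+1}=V_i+Y_i$. We construct paths $\Gamma_i:[0,1]\to B(0,400)$ such that
\begin{itemize}
\item[(A)] no doomed site of level $i$ lies within distance $\varrho_i$ of $\Gamma_i$;
\item[(B)] $|V_i|\leq R\varrho_i^H$ on $\Gamma_i$;
\item[(C)] $\sup|\Gamma_i-\Gamma_{i-1}|\leq80\varrho_{i-1}$, if $i\geq1$.
\end{itemize}
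Let $\Gamma_0$ be a segment of length $300$ starting at $0$. Then (A) holds. By \eqref{pert} with $x=0$, we have $|V_0|\leq R/2+C\sqrt n\leq R$ on $\Gamma_0$, which is (B).

\emph{Step 4: the induction.} Suppose that $\Gamma_0,\dots,\Gamma_i$ have been constructed. We first claim that
\begin{equation}\label{osc}
|V_i(x')-V_i(x)|\leq C\sqrt n\,\varrho_i^H\qquad\text{for }x\in\Gamma_i,\ |x'-x|\leq100\varrho_i.
\end{equation}
Indeed, $|f(x)|\leq(R+A)\varrho_i^{H/2}$. So, if $\varepsilon$ is small in terms of $R+A$, then by \eqref{pert} the increment of $f-Z$ is at most $\varrho_i^H$. For $l<i$, properties (A) and (C) show that $B(x,100\varrho_i)$ lies within distance $1000\varrho_l$ of a good site of level $l$. Hence $|\nabla Y_l|\leq2K\sqrt n\,\varrho_l^H/\varrho_{l+1}$ on this ball. Summing over $l$ and using $2^{nH}\leq2$, we see that the gradient of $Z_-+\sum_{l<i}Y_l$ is at most $C\sqrt n\,\varrho_i^{H-1}$ there. This proves \eqref{osc}.

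Choose $0=t_0<\dots<t_M=1$ so that $\Gamma_i$ oscillates by at most $\varrho_i/10$ on each $[t_l,t_{l+1}]$. Put $x_l=\Gamma_i(t_l)$ and $\widehat V_l=\varrho_i^{-H}V_i(x_l)$. Let $c_l$ be a site of level $i$ nearest to $x_l$. It is not doomed, and $|c_{l+1}-c_l|\leq2\varrho_i$. Choose $e_l\in\mathcal N$ within distance $\varepsilon_1$ of $-\widehat V_l/|\widehat V_l|$, arbitrarily if $\widehat V_l=0$. Since $c_l$ is good, $B(c_l,\varrho_i)$ contains a point $a_l$ which, after rescaling, is a $(\theta/2)$-hub for $e_l\cdot W$.

We define a path $\Gamma'$ which runs from $a_l$ to $a_{l+1}$ during $[t_l,t_{l+1}]$, and which satisfies
\begin{equation}\label{gain}
\big|\widehat V_l+\widehat Y\big|\leq R-0.7\,\theta n,\qquad\text{where }\widehat Y=\varrho_i^{-H}Y_i(\Gamma'(t)),\quad t\in[t_l,t_{l+1}].
\end{equation}
It will stay in $B(c_l,70\varrho_i)$ during this interval, so that $|\widehat Y|\leq3Kn$ by \eqref{good}.

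If $|\widehat V_l|<R/2$, we use a straight segment, and \eqref{gain} is clear.

If $|\widehat V_l|\geq R/2$, then \eqref{osc} gives $|e_{l+1}-e_l|\leq3\varepsilon_1$. By the first bound in \eqref{good}, and since $6\varepsilon_1K\leq\theta/2$, both $a_l$ and $a_{l+1}$ are $\theta$-hubs for $e_l\cdot W$. We join them by the path given by Theorem \ref{thm:hubs}(ii). Along it,
\[
-\widehat V_l\cdot\widehat Y/|\widehat V_l|\geq\theta n-2\varepsilon_1Kn-2KHn^2\geq0.9\,\theta n.
\]
Consequently,
\[
|\widehat V_l+\widehat Y|\leq|\widehat V_l|+\frac{\widehat V_l\cdot\widehat Y}{|\widehat V_l|}+\frac{|\widehat Y|^2}{2|\widehat V_l|}\leq R-0.9\,\theta n+\frac{9K^2n^2}{R},
\]
and \eqref{gain} follows.

Next we avoid the doomed sites of level $i+1$. Let $\mathcal D$ be the set of those that lie within distance $\varrho_i$ of $\Gamma'$. Since no $c_l$ is doomed, two points of $\mathcal D$ that are at most $\varrho_i$ apart are at most $3000\varrho_{i+1}$ apart. Take a maximal subset of $\mathcal D$ with mutual distances greater than $\varrho_i$. The balls of radius $4000\varrho_{i+1}$ around its points are disjoint. Move $\Gamma'$ by at most $\varrho_{i+1}$ so that it misses their centers, and then project the parts inside these balls radially onto their boundaries. Call the result $\Gamma_{i+1}$. It satisfies (A) and (C), and $\sup|\Gamma_{i+1}-\Gamma'|\leq4001\varrho_{i+1}$.

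By \eqref{good}, this last displacement changes $Y_i$ by at most $C\sqrt n\,\varrho_i^H$. Using \eqref{osc} and \eqref{gain}, we get on $\Gamma_{i+1}$
\[
|V_{i+1}|\leq\big(R-0.7\,\theta n+C\sqrt n\big)\varrho_i^H\leq\big(R-\theta n/2\big)\varrho_i^H=R(1-nH)\varrho_i^H\leq R\varrho_{i+1}^H.
\]
This is (B), and the induction is complete.

\emph{Step 5: conclusion.} By (C), the paths $\Gamma_i$ converge uniformly to a path $\Gamma$ with $\sup|\Gamma-\Gamma_0|\leq100$. The endpoints of $\Gamma$ are distinct, so its range contains an arc. Since $|f|\leq(R+A)\varrho_i^{H/2}$ on $\Gamma_i$, the function $f$ vanishes on $\Gamma$. \qed

\section{Proof of Theorem \ref{thm:hubs}}\label{sec:hubs}

The noise $W$ is again scalar. Let $Q=[-1,1]^2$. A closed set $\Sigma\subset\R^3$ is a \emph{quasiplane} if, for every $y\in\Sigma$ and $r>0$, there are a continuous injection $\varphi:Q\to\Sigma$ and an affine isometric embedding $\iota:\R^2\to\R^3$ with $\iota(0)=y$ such that, for $w,w'\in Q$,
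\begin{equation}\label{chart}
|\varphi(w)-\iota(rw)|\leq\frac r{100},\qquad|\varphi(w)-\varphi(w')|\leq5r|w-w'|^{1/2},\qquad\Sigma\cap B(y,r/2)\subset\varphi(Q).
\end{equation}
We call $\varphi$ a \emph{chart of radius $r$ at $y$}. The class of quasiplanes is invariant under translations and dilations.

We first show that a quasiplane can avoid obstacles at all scales. Put $r_\ell=8^{-\ell}$.

\begin{lemma}\label{lem:sheet}
There is an absolute constant $\delta>0$ with the following property. For $0\leq\ell\leq\ell_0$, let $P_\ell\subset\R^3$ be a finite set whose points are at mutual distances at least $r_\ell$. Let $x,x'\in\R^3$. Then there is a quasiplane $\Sigma$ containing $x$ and $x'$ such that $\dist(y,\Sigma)\geq\delta r_\ell/4$ for every $\ell$ and every $y\in P_\ell$ with $\dist(y,\{x,x'\})\geq r_\ell/2$.
\end{lemma}

\begin{proof}
Remove from $P_\ell$ the points at distance less than $r_\ell/2$ from $\{x,x'\}$, and set $P_\ell=\emptyset$ for $\ell>\ell_0$. Fix a smooth function $\chi:\R^3\to[0,1]$ which equals $1$ on $B(0,1/4)$ and is supported in $B(0,1/2)$. For unit vectors $\nu_y$ to be chosen below, let
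\[
\Phi_\ell(w)=w+\delta r_\ell\sum_{y\in P_\ell}\chi\Big(\frac{w-y}{r_\ell}\Big)\nu_y.
\]
For small $\delta$, this is a diffeomorphism which fixes $x$ and $x'$ and moves points by at most $\delta r_\ell$. The differentials of $\Phi_\ell$ and $\Phi_\ell^{-1}$ are within $C\delta$ of the identity, and their second derivatives are bounded by $C\delta/r_\ell$.

Let $g_{-1}$ be a non-zero affine function vanishing at $x$ and $x'$. Define $g_\ell=g_{\ell-1}\circ\Phi_\ell^{-1}$ and $\Sigma=\{g_{\ell_0}=0\}$. The gradient of $g_\ell$ never vanishes. By the chain rule, $\kappa_\ell=\sup|\nabla^2g_\ell|/|\nabla g_\ell|$ satisfies $\kappa_\ell\leq2\kappa_{\ell-1}+C\delta/r_\ell$, whence $\kappa_\ell\leq C\delta/r_\ell$. Gronwall's lemma then gives
\begin{equation}\label{flat}
|\nabla g_\ell(w')-\nabla g_\ell(w)|\leq C\delta\,|\nabla g_\ell(w)|\qquad\text{if }|w'-w|\leq10r_\ell.
\end{equation}

For $y\in P_\ell$, choose the sign so that $\pm g_{\ell-1}(y)\geq0$, and set $\nu_y=\mp\nabla g_{\ell-1}(y)/|\nabla g_{\ell-1}(y)|$. If $|w-y|\leq\delta r_\ell/2$, then $\Phi_\ell^{-1}(w)=w-\delta r_\ell\nu_y$, and \eqref{flat} yields
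\[
\pm g_\ell(w)\geq|\nabla g_{\ell-1}(y)|\,\delta r_\ell\,(1/2-C\delta)>0.
\]
The later maps move points by at most $\delta r_\ell/7$ in total. Hence $\dist(y,\Sigma)\geq\delta r_\ell/4$.

It remains to construct the charts. Given $y\in\Sigma$ and $r>0$, let $\ell\geq-1$ be minimal with $r_{\ell+1}<r$. The map $T=\cdots\circ\Phi_{\ell+2}\circ\Phi_{\ell+1}$ sends $\{g_\ell=0\}$ onto $\Sigma$ and moves points by at most $2\delta r$. Its first $m$ factors are each $2$-Lipschitz, and the remaining ones move points by at most $2\delta8^{-m}r$. Thus
\[
|T(w)-T(w')|\leq\min_{m\geq0}\big(2^m|w-w'|+8^{-m}r\big)\leq3\big(r|w-w'|\big)^{1/2}\qquad\text{if }|w-w'|\leq6r.
\]
By \eqref{flat}, inside $B(T^{-1}(y),10r)$ the surface $\{g_\ell=0\}$ is a graph of slope at most $C\delta$ over its tangent plane at $T^{-1}(y)$. Parametrize this graph over the square $rQ$, and compose with $T$. The resulting map satisfies \eqref{chart} if $\delta$ is small.
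\end{proof}

The next lemma is the main step. It says that on a deterministic quasiplane there are no long paths along which the field is large. Let $M_m(\Sigma,x)$ be the supremum of $\min_\Gamma h_{0,m}$ over all paths $\Gamma\subset\Sigma\cap B(x,1)$ of diameter at least $1/2$, with $\sup\emptyset=-\infty$.

\begin{lemma}\label{lem:planar}
There is an absolute constant $C$ such that $\Pp\{M_m(\Sigma,x)>C\sqrt m\}\leq1/2$ for all quasiplanes $\Sigma$, all $x\in\R^3$ and all $m\geq1$.
\end{lemma}

\begin{proof}
Let $\mu(m)$ be the smallest number such that $\Pp\{M_m(\Sigma,x)>\mu(m)\}\leq1/2$ for all $\Sigma$ and $x$. By Lemma \ref{lem:sup}, $\mu(m)\leq Km$. It suffices to find absolute constants $j$ and $C$ such that
\begin{equation}\label{rec}
\mu(m)\leq\max\big(\mu(m-j),\,C\sqrt m\big)\qquad\text{for }m>j.
\end{equation}
Fix $\Sigma$ and $x$, let $j$ be large, and put $a=\lfloor\sqrt j\rfloor$.

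\emph{Step 1: reduction to crossings.} A \emph{crossing} is an arc in the rectangle $[0.1,0.3]\times[-1,1]$ which joins its two vertical sides and meets them only at its endpoints. Cover $\Sigma\cap B(x,1)$ by an absolutely bounded number of balls $B(y,1/400)$ centered in this set. Choose a chart of radius $1/4$ at each $y$, and include its compositions with the four rotations of $Q$.

A path in the definition of $M_m(\Sigma,x)$ starts in one of these balls and leaves $B(y,1/8)$. Until then it lies in the image of the chart, and its preimage runs from $\{|w|\leq0.02\}$ to $\{|w|\geq0.49\}$. The path therefore contains $\varphi(\Gamma)$ for one of our charts $\varphi$ and some crossing $\Gamma$. Every set $\varphi(\Gamma)$ lies in $B(x,2)$ and has diameter at least $1/25$.

\emph{Step 2: few routes are likely.} Fix one of the charts $\varphi$. Divide the rectangle into $N=4000\cdot2^{4j}$ closed squares of side $2^{-2j}/100$. By \eqref{chart}, their images have diameter at most $2^{-j-1}$. A crossing cuts the strip $[0.1,0.3]\times\R$ into an upper and a lower part. Its \emph{type} is the vector in $\{-1,0,1\}^N$ which assigns $1$ to the squares contained in the upper part, $-1$ to those contained in the lower part, and $0$ to those which meet the crossing. Of two disjoint crossings, one lies above the other. Their types are therefore comparable in the coordinatewise order.

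For a type $\omega$, let $T_\omega$ be the supremum of $\min_{\varphi(\Gamma)}h_{j,m}$ over all crossings $\Gamma$ of type $\omega$. Call $\omega$ \emph{heavy} if $\Pp\{T_\omega>0\}>1/2$. Suppose that $\omega$ and $\omega'$ are heavy. Since $-h_{j,m}$ has the same law as $h_{j,m}$, with positive probability there are both a crossing of type $\omega$ on which $h_{j,m}\circ\varphi>0$ and a crossing of type $\omega'$ on which $h_{j,m}\circ\varphi<0$. These crossings are disjoint. So the heavy types form a chain, and there are at most $2N+1$ of them.

If $\omega$ is not heavy, then $T_\omega$ has a median which is at most $0$. By \eqref{borell}, there is a constant $C_j$ such that, with probability at least $9/10$,
\begin{equation}\label{light}
T_\omega\leq C_j\sqrt m\quad\text{for all our charts and all types $\omega$ that are not heavy.}
\end{equation}

\emph{Step 3: each likely route meets a low point of the coarse field.} For each chart and each heavy type, fix one crossing of that type. On its image, choose at least $c2^a$ points $y_l$ at mutual distances at least $2^{2-a}$. Let $M'_l$ be the supremum of $\min h_{j,m}$ over the paths in $\Sigma\cap B(y_l,2^{-j})$ of diameter at least $2^{-j-1}$, and let
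\[
E_l=\big\{h_{a,j}(y_l)\leq-2K\sqrt j,\ \ M'_l\leq\mu(m-j)\big\}.
\]
By scale invariance, $\Pp\{M'_l\leq\mu(m-j)\}\geq1/2$. The variable $h_{a,j}(y_l)$ is independent of $M'_l$ and has variance at least $j/4$. Thus $\Pp(E_l)\geq c'$ for an absolute $c'>0$. By locality, the $E_l$ are independent. The probability that, for some chart and some heavy type, none of the $E_l$ occurs is therefore at most
\[
C2^{4j}(1-c')^{c2^a}.
\]
We fix $j$ so large that this is at most $1/10$. By Lemma \ref{lem:sup}, with probability at least $9/10$ we also have, on $B(x,3)$,
\[
|h_{0,a}|\leq Ka,\qquad|h_{0,j}|\leq Kj,\qquad|\nabla h_{0,j}|\leq K\sqrt j\,2^j.
\]

Suppose that these bounds and \eqref{light} hold, and that some $E_l$ occurs for each chart and each heavy type. This has probability at least $7/10$. Let $\Gamma$ be a crossing. If its type is not heavy, then $\min_{\varphi(\Gamma)}h_{0,m}\leq Kj+C_j\sqrt m$. If its type is heavy, take $l$ such that $E_l$ occurs. On $B(y_l,2^{-j})$,
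\[
h_{0,j}\leq Ka-2K\sqrt j+K\sqrt j\leq0.
\]
Crossings of the same type meet the same squares. Hence $\varphi(\Gamma)$ passes within distance $2^{-j-1}$ of $y_l$, and so it contains one of the paths in the definition of $M'_l$. It follows that $\min_{\varphi(\Gamma)}h_{0,m}\leq\mu(m-j)$. By Step 1, this proves \eqref{rec}.
\end{proof}

\begin{lemma}\label{lem:barrier}
For every $\alpha>0$ there is $\Lambda\geq1$ such that the following holds for all large $n$, uniformly in $0\leq j\leq n$ and in the quasiplane $\Sigma$. With probability at least $1-2^{-40n}$, there is no path in $\Sigma\cap B(0,100)$ of diameter at least $\Lambda2^{-j}$ along which $h_{j,n}\leq-\alpha n$.
\end{lemma}

\begin{proof}
The case $j=n$ is trivial. Otherwise, dilate by $2^j$, change the sign of the field, and put $m=n-j$. By Lemma \ref{lem:planar} and \eqref{borell}, $\Pp\{M_m(2^j\Sigma,x)\geq\alpha n\}\leq e^{-\alpha^2n/3}$ for large $n$. Let $M$ be an integer and $\Lambda=10M$. A path of diameter at least $\Lambda$ contains points at distances $5,10,\dots,5M$ from its starting point. Round them to points $x_1,\dots,x_M$ of $\frac14\Z^3$. If $h_{0,m}\geq\alpha n$ along the path, then $M_m(2^j\Sigma,x_l)\geq\alpha n$ for every $l$. These $M$ events are independent by locality, and there are at most $C(M)2^{3n}$ choices of $(x_l)$. It suffices to take $M$ large.
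\end{proof}

We now exchange a sparse set of obstacles for a gain at all other points. Fix an integer $p$ with $2^p>2^{24}/\delta$. Call $j$ \emph{special} if $n/2\leq j<n$ and $j=24i+p$ for some integer $i\geq0$. For such a $j$, divide $\R^3$ into dyadic \emph{boxes} of side $2^{-24i}$, and divide each box into $2^{3p}$ \emph{cells of level $j$}, of side $2^{-j}$.

\begin{lemma}\label{lem:coupling}
There is an absolute constant $G>0$ such that the following holds for large $n$. On an enlarged probability space, one can mark one cell in each box, and define a copy $W'$ of $W$ which is independent of the marks, with the property below. Let $h'_{a,b}$ be the fields \eqref{layers} built from $W'$. With probability at least $1-2^{-30n}$,
\begin{equation}\label{coupling}
h_{j,n}(w)\geq h'_{j,n}(w)+Gn\,1_{\{j\leq n/2\}}
\end{equation}
whenever $0\leq j\leq n$, $w\in B(0,100)$ and, for every special $j'\geq j$, the point $w$ is at distance more than $2^{1-j'}$ from the centers of the marked cells of level $j'$.
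\end{lemma}

\begin{proof}
For a cell $c$ of level $j$, let $\eta_c$ be $W(c\times\,]2^{-j-1},2^{-j}])$, normalized to have variance one. The $\eta_c$ are independent. The function $\psi_c(w)=\E[h_{j,j+1}(w)\eta_c]$ is non-negative and vanishes at distance more than $2^{1-j}$ from the center of $c$. The sum of $\psi_c(w)$ over all cells of level $j$ is an absolute constant $\kappa>0$, because $\int\psi((w-y)/s)\,dy$ does not depend on $w$.

In each box, mark the cell $c_*$ with the smallest $\eta_c$. Let $\mathsf N$ be the standard normal distribution function. For the other cells of the box, define $\eta'_c$ by
\[
\mathsf N(\eta'_c)=\frac{\mathsf N(\eta_c)-\mathsf N(\eta_{c_*})}{1-\mathsf N(\eta_{c_*})}.
\]
Let $\eta'_{c_*}$ be a new independent standard normal variable. Given $c_*$ and $\eta_{c_*}$, the other $\mathsf N(\eta_c)$ are independent and uniform on $[\mathsf N(\eta_{c_*}),1]$. So the $\eta'_c$ are independent standard normal variables, independent of the marks. Obtain $W'$ from $W$ by replacing each coordinate $\eta_c$ by $\eta'_c$ and keeping the orthogonal part. Then
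\[
h_{j,j+1}-h'_{j,j+1}=\sum_c(\eta_c-\eta'_c)\psi_c
\]
for special $j$, and the two fields agree for all other $j$.

For each box, the variable $\Delta=\min_{c\neq c_*}(\eta_c-\eta'_c)$ is almost surely positive. These variables are independent, and their common law depends only on $p$. Given $q>0$, choose $\Delta_0>0$ with $\Pp\{\Delta<\Delta_0\}\leq q/27$. Call a special $j$ \emph{poor} at $w$ if $\Delta<\Delta_0$ for the box containing $w$ or for one of its $26$ neighbors. For $w$ as in the statement, each special $j'\geq j$ contributes a non-negative amount to $h_{j,n}(w)-h'_{j,n}(w)$. It contributes at least $\kappa\Delta_0$ unless it is poor at $w$.

There are at least $n/50$ special indices. If $2\sqrt q<1$, the probability that at least half of them are poor at $w$ is at most $(2\sqrt q)^{n/50}$. This event depends on $w$ only through the dyadic cube of side $2^{-n}$ that contains it. If $q$ is a small absolute constant, a union bound gives \eqref{coupling} with $G=\kappa\Delta_0/100$.
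\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hubs}]
\emph{Step 1: choice of the constants.} Fix a unit vector $e$ and set $x_0=0$. Define recursively, for $w\in\R$,
\[
\xi_j(w)=h_{j,j+1}(x_j+2^{-j}we),\qquad\zeta_j=\operatorname{sign}\big(\xi_j(1)-\xi_j(-1)\big),\qquad x_{j+1}=x_j+2^{-j}\zeta_je.
\]
Since $x_j$ depends only on $h_{0,1},\dots,h_{j-1,j}$, the $\xi_j$ are independent copies of one stationary Gaussian process. Its covariance $\mathsf c$ is non-negative, is positive at $0$, and vanishes outside $]-1,1[$. The limit $x_\infty\in B(0,2)$ satisfies $h_{j,j+1}(x_\infty)=\xi_j(\zeta_j+U_j)$, where $U_j=\sum_{l\geq1}2^{-l}\zeta_{j+l}$ is uniform on $[-1,1]$ and independent of $\xi_j$. By Gaussian regression on $\xi_j(1)-\xi_j(-1)$, the mean of this variable is a positive multiple of $\E[\mathsf c(U_j)]>0$. Denote this mean by $2\gamma$. The ergodic theorem gives
\begin{equation}\label{thick}
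\inf_{j\geq0}\big(h_{0,j}(x_\infty)-\gamma j\big)>-\infty\quad\text{almost surely.}
\end{equation}
We set $\theta=\frac14\min(G,\gamma/2,1)$. From now on we assume that the bounds of Lemma \ref{lem:sup} hold.

\emph{Step 2: proof of (i).} By \eqref{thick}, the medians of
\[
N_m=\max_{x\in B(0,2)}\ \min_{0\leq j\leq m}\big(h_{0,j}(x)-\gamma j\big)
\]
are bounded below uniformly in $m$. By \eqref{borell}, $\Pp\{N_m<-\theta n/4\}\leq e^{-\theta^2n/40}$ for $m\leq n$ and $n$ large. Choose an integer $M\geq1200/\theta^2$, and then $a$ such that $B(0,1/2)$ contains $M$ disjoint balls of radius $2^{2-a}$. Apply the last bound, rescaled by $2^{-a}$, in each of the concentric balls of radius $2^{1-a}$. By locality, outside an event of probability at most $e^{-30n}$, there is $x\in B(0,1/2)$ with
\[
h_{a,j}(x)\geq\gamma(j-a)-\theta n/4\qquad\text{for }a\leq j\leq n.
\]
Adding the first $a$ layers and rounding $x$ to $2^{-n}\Z^3$ costs only $O(\sqrt n)$, by Lemma \ref{lem:sup}. So the rounded point is a $(\theta/2)$-hub.

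\emph{Step 3: the surfaces.} Use the marks of Lemma \ref{lem:coupling}. For each special $j=24i+p$, divide the boxes into eight classes, numbered $m=0,\dots,7$, according to the parities of their three coordinates. Let $P_{8i+m}$ be the set of centers in $D$ of the marked cells in the boxes of class $m$. Its points are at mutual distances at least $2^{-24i}\geq r_{8i+m}$. All other sets $P_\ell$ are taken to be empty.

For each pair $x,x'\in2^{-n}\Z^3\cap B(0,3)$, let $\Sigma_{x,x'}$ be a quasiplane given by Lemma \ref{lem:sheet}. It is a function of finitely many marks, and so it is independent of $W'$. Take $\Lambda\geq2^p$ from Lemma \ref{lem:barrier} with $\alpha=\theta$. There are at most $C2^{6n}$ pairs. Outside an event of probability at most $2^{-29n}$, the inequality \eqref{coupling} holds, and the conclusion of Lemma \ref{lem:barrier} holds for $h'$, for all $j\leq n$ and all $\Sigma_{x,x'}$. We show that (ii) then holds. Adding the failure probabilities will complete the proof.

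\emph{Step 4: a separating set is not small.} Let $x,x'\in B(0,3)$ be $\theta$-hubs. At both points, $h_{0,n}\geq(\gamma-\theta)n>\theta n$. Put $\Sigma=\Sigma_{x,x'}$, and let $\varphi$ be a chart of radius $40$ at $x$. By \eqref{chart}, $\varphi(Q)\subset B(0,70)$, and $x$ and $x'$ are joined by a path $\pi\subset\Sigma\cap B(x,9)$, namely the image of a segment.

Suppose that $x$ and $x'$ are not joined by a path in $\varphi(Q)\cap\{h_{0,n}>\theta n\}$. Then some connected component $\mathcal C$ of $\varphi(Q)\cap\{h_{0,n}\leq\theta n\}$ separates them in $\varphi(Q)$. Take $y\in\mathcal C\cap\pi$ and put $\rho=\dist(y,\{x,x'\})\in\,]0,9]$.

We claim that $\mathcal C\not\subset B(y,\rho/100)$. Otherwise, let $\varphi_1$ be a chart of radius $\rho/10$ at $y$, and let $Q_1=[-1/4,1/4]^2$. By \eqref{chart},
\[
\mathcal C\subset\varphi_1(Q_1\setminus\partial Q_1),\qquad\varphi_1(Q_1)\subset B(y,\rho/25),\qquad\Sigma\cap B(y,\rho/20)\subset\varphi_1(Q).
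\]
So the first and last points of $\pi$ in $\varphi_1(Q_1)$ lie on the loop $\varphi_1(\partial Q_1)$. Replace the part of $\pi$ between them by a part of this loop. We obtain a path from $x$ to $x'$ in $\Sigma\cap B(x,20)\subset\varphi(Q)$ which avoids $\mathcal C$. This contradiction proves the claim.

Connected relatively open subsets of $\varphi(Q)$ are path connected. By the claim, there is therefore a path $\Gamma\subset\Sigma\cap B(y,\rho/100)$, of diameter at least $\rho/100$, along which
\begin{equation}\label{low}
h_{0,n}<\theta n+1.
\end{equation}

\emph{Step 5: the contradiction.} Let $j$ be the smallest integer with $\Lambda2^{-j}\leq\rho/100$. Then $j\geq1$ and $\rho<200\Lambda2^{-j}$. Every point of $\Gamma$ is within distance $2\rho$ of one of the two hubs. By the gradient bound of Lemma \ref{lem:sup},
\begin{equation}\label{coarse}
h_{0,j\wedge n}\geq\gamma(j\wedge n)-\theta n-400\Lambda K\sqrt n\qquad\text{on }\Gamma.
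\end{equation}
If $j>n$, this contradicts \eqref{low} for large $n$. So $j\leq n$.

We check that \eqref{coupling} applies at each $w\in\Gamma$. Let $j'=24i+p\geq j$ be special, and suppose that the center $y'$ of a marked cell of level $j'$ satisfies $|y'-w|\leq2^{1-j'}$. Then $y'\in P_\ell$ for some $\ell\in\{8i,\dots,8i+7\}$. Both $r_\ell$ and $2^{1-j'}$ are at most $2^{p-j'}\leq\Lambda2^{-j}\leq\rho/100$, so $\dist(y',\{x,x'\})\geq r_\ell/2$. Lemma \ref{lem:sheet} now gives
\[
\dist(y',\Sigma)\geq\delta\,2^{-24i-23}>2^{1-j'},
\]
which is impossible because $w\in\Sigma$.

Since $\Gamma$ has diameter at least $\Lambda2^{-j}$, Step 3 provides $w\in\Gamma$ with $h'_{j,n}(w)>-\theta n$. By \eqref{coupling} and \eqref{coarse},
\[
h_{0,n}(w)\geq\gamma j+Gn\,1_{\{j\leq n/2\}}-2\theta n-400\Lambda K\sqrt n\geq2\theta n-400\Lambda K\sqrt n.
\]
For large $n$, this contradicts \eqref{low}. Hence (ii) holds.
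\end{proof}

\begin{appendices}
\section{Proof of Lemma \ref{lem:lin}}

For a deterministic kernel $g$ and a predictable matrix-valued field $\xi$, Burkholder's and Minkowski's inequalities give
\begin{equation}\label{bdg}
\Big\|\iint g\,\xi\,dF\Big\|_p^2\leq C_p\int ds\iint\frac{|g(s,y)|\,\|\xi(s,y)\|_p\,|g(s,y')|\,\|\xi(s,y')\|_p}{|y-y'|^\beta}\,dy\,dy'.
\end{equation}
The difference $u(t,0)-U$ is the sum of a drift term, of $L^p$-norm $O(\tau)$, and a stochastic integral over $[t-\tau,t]$. In the latter, $g(s,y)=S(t-s,y)$ and $\xi(s,y)=\sigma(u(s,y))-\sigma(u(t-\tau,0))$. By \eqref{holder}, $\|\xi(s,y)\|_p\leq C_p(\tau^{H/2}+|y|^H)$. By scaling, the right-hand side of \eqref{bdg} is then at most $C_p\tau^{2H}$. This proves the first assertion.

Next, let $\mathcal E(x,x')=u(t,x')-u(t,x)-\sigma(u(t,x))(v(t,x')-v(t,x))$ and $\rho=|x'-x|$. We claim that
\begin{equation}\label{linp}
\|\mathcal E(x,x')\|_p\leq C_p\,\rho^{5H/4}.
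\end{equation}
We may assume that $\rho$ is small. Put $G_s(y)=S(s,x'-y)-S(s,x-y)$. By \cite[Lemmas 4.2 and 4.3]{DP18},
\[
\int|G_s(y)|\,dy\leq C\Big(1\wedge\frac\rho{\sqrt s}\Big),\qquad\sup_y\int\frac{|G_s(y')|}{|y-y'|^\beta}\,dy'\leq Cs^{H-1}\Big(1\wedge\frac\rho{\sqrt s}\Big).
\]
The drift therefore contributes $O(\rho)$ to the $L^p$-norm. By \eqref{bdg}, the noise before time $t-\rho$ contributes $O(\rho^{(1+H)/2})$ to the increments of both $u$ and $v$. By \eqref{holder}, replacing $\sigma(u(t,x))$ by $\sigma(u(t-\rho,x))$ costs $O(\rho^{3H/2})$.

What remains is the stochastic integral over $[t-\rho,t]$ with $g(s,y)=G_{t-s}(y)$ and $\xi(s,y)=\sigma(u(s,y))-\sigma(u(t-\rho,x))$. For $|y-x|\leq\rho^{1/4}$, we have $\|\xi(s,y)\|_p\leq C_p\rho^{H/4}$. Elsewhere $\xi$ is bounded, and the integral of $|G_{t-s}|$ over that region is $O(e^{-c\rho^{-1/2}})$. The right-hand side of \eqref{bdg} is thus at most
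\[
C_p\rho^{H/2}\int_0^\infty s^{H-1}\Big(1\wedge\frac{\rho^2}s\Big)ds+C_pe^{-c\rho^{-1/2}}\leq C_p\rho^{5H/2}.
\]
Since $H<1/2$, this proves \eqref{linp}.

By \eqref{holder} and Kolmogorov's criterion, $u(t,\cdot)$ and $v(t,\cdot)$ are $H/2$-H\"older continuous on bounded sets, with a constant $\Xi_0$ that has all moments. If $2^{-m-1}<|x'-x|\leq2^{-m}$, then rounding $x$ and $x'$ to $2^{-4m}\Z^k$ changes $\mathcal E$ by at most $C(1+\Xi_0)^22^{-2mH}$. There are at most $C2^{8km}$ rounded pairs. By \eqref{linp}, the maximum of $|\mathcal E|$ over these pairs has $L^p$-norm at most $C_p2^{8km/p}2^{-5mH/4}$. Multiply by $2^{9mH/8}$, take $p$ large, and sum over $m$. This gives a random variable $\Xi$ with the required properties. \qed
\end{appendices}

\begin{thebibliography}{99}

\bibitem{AG91} Aizenman, M. and Grimmett, G.: Strict monotonicity for critical points in percolation and ferromagnetic models. \textit{J. Stat. Phys.} \textbf{63}, 817--835 (1991)

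\bibitem{APP23} Aru, J., Papon, L. and Powell, E.: Thick points of the planar GFF are totally disconnected for all $\gamma\neq0$. \textit{Electron. J. Probab.} \textbf{28} (2023)

\bibitem{Bor75} Borell, C.: The Brunn--Minkowski inequality in Gauss space. \textit{Invent. Math.} \textbf{30}, 207--216 (1975)

\bibitem{CR85} Campanino, M. and Russo, L.: An upper bound on the critical percolation probability for the three-dimensional cubic lattice. \textit{Ann. Probab.} \textbf{13}, 478--491 (1985)

\bibitem{CCD88} Chayes, J.T., Chayes, L. and Durrett, R.: Connectivity properties of Mandelbrot's percolation process. \textit{Probab. Theory Related Fields} \textbf{77}, 307--324 (1988)

\bibitem{CCGS91} Chayes, J.T., Chayes, L., Grannan, E. and Swindle, G.: Phase transitions in Mandelbrot's percolation process in three dimensions. \textit{Probab. Theory Related Fields} \textbf{90}, 291--300 (1991)

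\bibitem{Dal99} Dalang, R.C.: Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \textit{Electron. J. Probab.} \textbf{4}, 1--29 (1999)

\bibitem{DKN13} Dalang, R.C., Khoshnevisan, D. and Nualart, E.: Hitting probabilities for systems of non-linear stochastic heat equations in spatial dimension $k\geq1$. \textit{Stoch PDE: Anal Comp} \textbf{1}, 94--151 (2013)

\bibitem{DM96} Dalang, R.C. and Mountford, T.: Nondifferentiability of curves on the Brownian sheet. \textit{Ann. Probab.} \textbf{24}, 182--195 (1996)

\bibitem{DM01} Dalang, R.C. and Mountford, T.: Jordan curves in the level sets of additive Brownian motion. \textit{Trans. Amer. Math. Soc.} \textbf{353}, 3531--3545 (2001)

\bibitem{DMX17} Dalang, R.C., Mueller, C. and Xiao, Y.: Polarity of points for Gaussian random fields. \textit{Ann. Probab.} \textbf{45}, 4700--4751 (2017)

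\bibitem{DNP25} Dalang, R.C., Nualart, D. and Pu, F.: Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line. arXiv:2508.11859 (2025)

\bibitem{DP18} Dalang, R.C. and Pu, F.: Optimal lower bounds on hitting probabilities for stochastic heat equations in spatial dimension $k\geq1$. \textit{Electron. J. Probab.} \textbf{25} (2020). Statement numbers refer to the arXiv version of November 2018.

\bibitem{DGZ24} Ding, J., Gwynne, E. and Zhuang, Z.: Percolation of thick points of the log-correlated Gaussian field in high dimensions. arXiv:2410.22075 (2024)

\bibitem{DRRV23} Duminil-Copin, H., Rivera, A., Rodriguez, P.-F. and Vanneuville, H.: Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\geq3$. \textit{Ann. Probab.} \textbf{51}, 228--276 (2023)

\bibitem{FKM15} Foondun, M., Khoshnevisan, D. and Mahboubi, P.: Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion. \textit{Stoch PDE: Anal Comp} \textbf{3}, 133--158 (2015)

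\bibitem{HLX26} Hakiki, Y., Lee, C.Y. and Xiao, Y.: Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129 (2026)

\bibitem{Ken80} Kendall, W.S.: Contours of Brownian processes with several-dimensional times. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{52}, 267--276 (1980)

\bibitem{Kur68} Kuratowski, K.: Topology, Vol. II. Academic Press, New York (1968)

\bibitem{Nua13} Nualart, E.: On the density of systems of non-linear spatially homogeneous SPDEs. \textit{Stochastics} \textbf{85}, 48--70 (2013)

\bibitem{Wal86} Walsh, J.B.: An introduction to stochastic partial differential equations. \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV. Lect. Notes in Math., vol. 1180. Springer, Berlin (1986)

\end{thebibliography}
\end{document}
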